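\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Mb}{\overline{M}}
\newcommand{\dM}{\partial M}

\begin{document}

\title[The normalized Ricci flow on surfaces with boundary]{A short proof of the convergence of the normalized Ricci flow on surfaces with boundary to the complete hyperbolic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Mb,g)$ be a compact surface with boundary. G.~Li proved that the normalized Ricci flow with prescribed geodesic curvature exists for all time and converges to the complete hyperbolic metric of the interior, provided that its data dominate those of a Cauchy-Dirichlet flow whose boundary values increase to infinity. We give a short proof by comparison with explicit functions. One supersolution rules out blow-up in finite time, and rescaled hyperbolic metrics give the convergence. The Dirichlet data need not be monotone.
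\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Mb,g)$ is a smooth compact connected surface with interior $M$ and nonempty, possibly disconnected, boundary $\dM$. We write $\Delta$, $K$, $k$ and $n$ for its Laplacian, Gauss curvature, boundary geodesic curvature and outer unit normal. On closed surfaces, Hamilton \cite{Hamilton} and Chow \cite{Chow} showed that the area-preserving Ricci flow converges to a metric of constant curvature. Brendle \cite{Brendle} extended this to surfaces with geodesic boundary. Nonzero prescribed geodesic curvature was studied by Cortissoz and Murcia \cite{CM}, and by Cortissoz and Reyes \cite{CR}, who obtained long time existence on the cylinder.

The interior $M$ carries a unique complete conformal metric $e^{2u_{LN}}g$ of curvature $-1$. The function $u_{LN}$ is the solution of the two-dimensional Loewner-Nirenberg problem
\begin{equation}\label{LN}
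\Delta u-K=e^{2u}\ \text{ in } M,\qquad u(x)\to+\infty\ \text{ as } x\to\dM;
\end{equation}
see \cite{Bieberbach,LN,MT}. Li \cite{Li1} approached this metric by the flow $\partial_t\bar g=-2(K_{\bar g}+1)\bar g$, with the geodesic curvature of $\dM$ equal to a given function $\psi$. For $\bar g=e^{2u}g$ the problem reads
\begin{align}
&u_t=e^{-2u}(\Delta u-K)-1\quad\text{in } \Mb\times[0,\infty),\label{flow}\\
&\partial_nu+k=\psi e^{u}\quad\text{on } \dM\times[0,\infty),\qquad u(\cdot,0)=u_0.\label{robin}
\end{align}
His convergence criterion involves the auxiliary Cauchy-Dirichlet problem, in which \eqref{robin} is replaced by
\begin{equation}\label{dir}
u=\phi\quad\text{on } \dM\times[0,\infty),\qquad u(\cdot,0)=u_{01}.
\end{equation}

Put $Q_T=\Mb\times[0,T]$ and $S_T=\dM\times[0,T]$, and fix $\alpha\in(0,1)$. We call the data \emph{admissible} if $u_0,u_{01}\in C^{2+\alpha}(\Mb)$, if $\psi\in C^{1+\alpha,\frac{1+\alpha}2}(S_T)$ and $\phi\in C^{2+\alpha,1+\frac\alpha2}(S_T)$ for all $T$, and if the compatibility conditions
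\[
\partial_nu_0+k=\psi e^{u_0},\qquad \phi=u_{01},\qquad \phi_t=e^{-2u_{01}}(\Delta u_{01}-K)-1
\]
hold on $\dM\times\{0\}$. A \emph{solution} on $[0,T_*)$ is required to lie in $C^{2+\alpha,1+\frac\alpha2}(Q_T)$ for all $T<T_*$. It is \emph{global} if $T_*=\infty$.

\begin{thm}\label{thmD}
Let $(u_{01},\phi)$ be admissible, with $\min_{\dM}\phi(\cdot,t)\to+\infty$ as $t\to\infty$. Then \eqref{flow}, \eqref{dir} has a unique global solution $u_1$, and $u_1(\cdot,t)\to u_{LN}$ in $C^2_{loc}(M)$ as $t\to\infty$.
\end{thm}

Our goal is the following form of the main theorem of \cite{Li1}.

\begin{thm}\label{main}
Let $u_1$ be as in Theorem \ref{thmD}. Let $(u_0,\psi)$ be admissible, with
\[
u_0\geq u_{01}\ \text{ on } \Mb,\qquad \psi\geq k_{e^{2u_1}g}=e^{-u_1}(\partial_nu_1+k)\ \text{ on } \dM\times[0,\infty).
\]
Then \eqref{flow}--\eqref{robin} has a unique global solution $u$, and $u(\cdot,t)\to u_{LN}$ in $C^2_{loc}(M)$ as $t\to\infty$.
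\end{thm}

\begin{Remark}
These statements contain Theorems 1.1 and 1.3 of \cite{Li1}. There it is assumed that, for large $t$, one has $\phi_t\geq0$ and $\phi\geq\log\xi(t)$ with a slowly growing function $\xi\to\infty$. It is also assumed that $\psi\leq y(t)^{1/3}-2$ for some positive $y$ with $y'\geq3y+1$. Of these conditions we keep only the consequence $\phi\to\infty$. The gain in generality is modest, since a suitable $y$ always exists; our point is the proof.
\end{Remark}

The proof in \cite{Li1} has two long parts. Convergence of the Cauchy-Dirichlet flow is obtained from a monotone flow with higher order compatibility, a barrier near $\dM$, and a smoothing of the boundary data. The upper bound for $u$ is obtained from a second Cauchy-Dirichlet flow with rapidly growing boundary values, whose geodesic curvature must be estimated asymptotically. We replace each part by one formula. For the first we use the exact solutions $(1+ce^{-2t})h$, where $h$ is a hyperbolic metric smooth up to $\dM$. For the second we use the supersolution $\log L+e^{-bL\rho}$, where $L=e^{A+\lambda t}$ and $\rho$ is the distance to $\dM$ near $\dM$.

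Several ideas here are borrowed. The comparison theorem, the inequality $u\geq u_1$ and, in an equivalent form, the bound \eqref{upper} are in \cite{Li1}; we reprove them. Rescaled hyperbolic metrics serve as barriers in the work of Giesen and Topping \cite{GT} on instantaneously complete flows, and as model solutions in \cite{Li2}. Supersolutions with a shrinking boundary layer are a familiar device for nonlinear flux conditions. The closest work of that kind known to us is that of Wang and Wu \cite{WW}, on global existence for $w_t=\Delta\log w$ in Euclidean domains under a family of conditions that includes $\partial_n\log w=\sqrt w$. We know of no earlier proof of Li's theorem besides the original one.

Section \ref{sec2} contains the comparison theorem and the two classical facts that we need. Theorem \ref{thmD} is proved in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}. Section \ref{sec5} has some comments. The appendix derives the standard parabolic regularity statements, which \cite{Li1} also uses, from the linear theory.

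\section{A comparison theorem and two classical facts}\label{sec2}

Write
\[
P[v]=v_t-e^{-2v}(\Delta v-K)+1,\qquad B[v]=e^{-v}(\partial_nv+k),
\]
so that \eqref{flow} is $P[u]=0$ and the boundary condition in \eqref{robin} is $B[u]=\psi$. Fix a smooth function $\rho\geq0$ on $\Mb$ that equals the distance to $\dM$ near $\dM$. Thus $\rho=0$ and $\partial_n\rho=-1$ on $\dM$.

\begin{thm}\label{comp}
Let $v,w\in C^{2,1}(Q_T)$ satisfy $P[v]\leq0\leq P[w]$ and $v(\cdot,0)\leq w(\cdot,0)$. Suppose that either $v\leq w$ on $S_T$, or $B[v]\leq B[w]$ on $S_T$. Then $v\leq w$ on $Q_T$.
\end{thm}

\begin{proof}
Let $z=v-w$. For some constant $C$ we have
\[
z_t\leq e^{-2v}\Delta z+(e^{-2v}-e^{-2w})(\Delta w-K)\leq e^{-2v}\Delta z+C|z|
\]
and, in the second case, $\partial_nz\leq(e^v-e^w)B[w]\leq C|z|$ on $S_T$. Let $\eta=e^{\mu t-(C+1)\rho}$, with $\mu$ so large that $\eta_t>e^{-2v}\Delta\eta+C\eta$ on $Q_T$.

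Suppose that $z/\eta$ has a positive maximum $m$, at $(x,t)$. Then $t>0$, and $z-m\eta$ attains its maximum $0$ at $(x,t)$. If $x\in M$, then at this point
\[
m\eta_t\leq z_t\leq m(e^{-2v}\Delta\eta+C\eta),
\]
contrary to the choice of $\mu$. If $x\in\dM$, we are in the second case, and $Cz\geq\partial_nz\geq m\,\partial_n\eta=(C+1)z$, which is impossible as $z>0$.
\end{proof}

In particular, both initial-boundary value problems have at most one solution.

The first classical fact is the usual construction of $u_{LN}$; see \cite[Section 2]{MT}, and pass to the orientation cover if $\Mb$ is not orientable. For each integer $N\geq1$ there is a unique $H_N\in C^\infty(\Mb)$ with
\[
\Delta H_N-K=e^{2H_N}\ \text{ in } \Mb,\qquad H_N=N\ \text{ on } \dM,
\]
and
\begin{equation}\label{HN}
H_1\leq H_2\leq\cdots,\qquad H_N\to u_{LN}\ \text{ locally uniformly in } M.
\end{equation}
(Any solution of \eqref{LN} lies above every $H_N$ by the maximum principle. So it defines a complete metric, and equals $u_{LN}$.)

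The second fact says that bounds on $|u|$ are all that one needs. A proof is in the appendix.

\begin{lem}\label{std}
\textup{(a)} For admissible data, each of the problems \eqref{flow}--\eqref{robin} and \eqref{flow}, \eqref{dir} has a solution on a maximal interval $[0,T_*)$, with $T_*>0$. If $T_*<\infty$, this solution is unbounded.

\textup{(b)} Let $u$ be a global solution of \eqref{flow} that is bounded on $D\times[0,\infty)$ for every compact $D\subset M$. Then $\{u(\cdot,t):t\geq1\}$ is precompact in $C^2_{loc}(M)$.
\end{lem}

\section{Convergence of the flow when the boundary values tend to infinity}\label{sec3}

For any function $\sigma$ of $t$ alone, the equation for $H_N$ gives
\begin{equation}\label{ode}
P[H_N+\sigma]=\sigma'+1-e^{-2\sigma}.
\end{equation}
Hence $H_N+\frac12\log(1+ce^{-2t})$ solves \eqref{flow} for every constant $c>-1$.

\begin{prop}\label{conv}
Let $u$ be a global solution of \eqref{flow} with $\min_{\dM}u(\cdot,t)\to+\infty$. Then $u(\cdot,t)\to u_{LN}$ in $C^2_{loc}(M)$ as $t\to\infty$.
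\end{prop}

\begin{proof}
Choose $c\geq0$ with $u(\cdot,0)\leq H_1+\frac12\log(1+c)$. Given $T$, take $N\geq\max_{S_T}u$. Theorem \ref{comp} gives $u\leq H_N+\frac12\log(1+ce^{-2t})$ on $Q_T$. Since $c$ does not depend on $T$, \eqref{HN} yields
\begin{equation}\label{upper}
u\leq u_{LN}+\tfrac12\log(1+ce^{-2t})\quad\text{on } M\times[0,\infty).
\end{equation}

Now fix any $N$. Choose $t_N$ such that $u\geq N$ on $\dM\times[t_N,\infty)$, and then $\theta\in(0,1)$ such that $u(\cdot,t_N)\geq H_N+\frac12\log(1-\theta)$. Theorem \ref{comp}, started at time $t_N$, gives
\begin{equation}\label{lower}
u\geq H_N+\tfrac12\log\big(1-\theta e^{-2(t-t_N)}\big)\quad\text{on } \Mb\times[t_N,\infty).
\end{equation}

By \eqref{upper} and \eqref{lower}, for every compact $D\subset M$,
\[
\limsup_{t\to\infty}\,\max_D|u(\cdot,t)-u_{LN}|\leq\max_D\,(u_{LN}-H_N).
\]
The right side tends to $0$ as $N\to\infty$. So $u(\cdot,t)\to u_{LN}$ locally uniformly, and then in $C^2_{loc}(M)$ by Lemma \ref{std}(b).
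\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $u_1$ be the maximal solution, and suppose that $T_*<\infty$. By \eqref{ode}, for $C\geq0$ we have $P[H_1-C-t]\leq0\leq P[H_1+C]$. Take $C$ larger than $\max_{\Mb}|u_{01}-H_1|$ and $\max_{S_{T_*}}|\phi-1|$. Theorem \ref{comp} gives $H_1-C-t\leq u_1\leq H_1+C$ for $t<T_*$, contradicting Lemma \ref{std}(a). So $u_1$ is global, and Proposition \ref{conv} applies.
\end{proof}

\section{An upper barrier and convergence of the solution to \eqref{flow}--\eqref{robin}}\label{sec4}

The barrier below varies by at most $1$ across a layer of width about $1/L$, where the conformal factor is about $L$. Its Gauss curvature and geodesic curvature therefore stay bounded however large $L$ is, and a fixed exponential growth rate of $L$ makes it a supersolution.

\begin{lem}\label{barrier}
Given $A\geq0$ and $\Psi\geq0$, set
\[
b=e\Psi+\max_{\dM}|k|,\qquad \lambda=2\max_{\Mb}\big(b^2|\nabla\rho|^2+b|\Delta\rho|+|K|\big),\qquad L(t)=e^{A+\lambda t}.
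\]
Then $W=\log L+e^{-bL\rho}$ satisfies, for all $t\geq0$,
\[
P[W]\geq0,\qquad B[W]\geq\Psi,\qquad A\leq W\leq A+1+\lambda t.
\]
\end{lem}

\begin{proof}
Put $s=bL\rho\geq0$. The bounds on $W$ are clear. Since $se^{-s}\leq\frac12$,
\[
W_t=\lambda(1-se^{-s})\geq\lambda/2.
\]
Since $\Delta W=e^{-s}(b^2L^2|\nabla\rho|^2-bL\Delta\rho)$ and $e^W\geq L\geq1$,
\[
e^{-2W}|\Delta W-K|\leq b^2|\nabla\rho|^2+b|\Delta\rho|+|K|\leq\lambda/2.
\]
Hence $P[W]\geq1$. On $\dM$ we have $e^W=eL$ and $\partial_nW=bL$, so
\[
B[W]=\frac{bL+k}{eL}\geq\frac{b-|k|}{e}\geq\Psi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be the maximal solution, defined on $[0,T_*)$. Since $u_{01}\leq u_0$ and $B[u_1]\leq\psi=B[u]$, Theorem \ref{comp} gives $u\geq u_1$.

Suppose that $T_*<\infty$, and let $W$ be the barrier with $A=\max_{\Mb}|u_0|$ and $\Psi=\max_{S_{T_*}}|\psi|$. Theorem \ref{comp} gives $u\leq W$ for $t<T_*$. As $u_1$ and $W$ are bounded on $Q_{T_*}$, this contradicts Lemma \ref{std}(a). So $u$ is global, and it is unique by Theorem \ref{comp}.

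Finally, on $\dM$ we have $u\geq u_1=\phi\to+\infty$ uniformly. Proposition \ref{conv} gives the convergence.
\end{proof}

\section{Discussions on the hypotheses}\label{sec5}

The proof of Theorem \ref{main} does not use the equation $P[u_1]=0$, only $P[u_1]\leq0$. So $u_1$ may be replaced by any subsolution, of class $C^{2,1}(Q_T)$ for all $T$, with $u_1(\cdot,0)\leq u_0$ and $B[u_1]\leq\psi$, whose boundary values tend uniformly to $+\infty$. Also, if $\psi$ is bounded above, Lemma \ref{barrier} gives $u\leq C(1+t)$ up to the boundary.

We have not reproved the asymptotics of $k_{e^{2u_1}g}$ in \cite[Section 5]{Li1}. They show that the hypothesis of Theorem \ref{main} allows certain $\psi$ tending to $1$, but they are no longer needed for its proof. Li's question of which $\psi\to1$ lead to convergence is not settled here.

\appendix
\section{Proof of Lemma \ref{std}}

Let $|\cdot|_\gamma$ denote the norm of $C^{\gamma,\gamma/2}$ on $Q_T$ or $S_T$. We use two results of the linear theory, which apply on $\Mb$ through coordinate charts.

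\smallskip
\noindent\textbf{(S)} \cite[Chapter IV, Theorems 5.2, 5.3 and 10.1]{LSU}. Let $\gamma\in(0,1)$, let $a,f\in C^{\gamma,\gamma/2}(Q_T)$ with $a>0$, and let $z_0\in C^{2+\gamma}(\Mb)$. Consider $z_t=a\Delta z+f$, $z(\cdot,0)=z_0$, with either $\partial_nz=G$ or $z=G$ on $S_T$. Put $j=1$ in the first case and $j=2$ in the second. If $|G|_{j+\gamma}<\infty$ and the compatibility conditions hold at $t=0$, there is a unique solution, and
\[
|z|_{2+\gamma}\leq C\big(|f|_\gamma+|z_0|_{2+\gamma}+|G|_{j+\gamma}\big).
\]
Here $C$ depends only on $(\Mb,g)$, $\gamma$, $\min a$, $|a|_\gamma$ and an upper bound for $T$. The corresponding interior estimate holds with $\sup|z|$ in place of the norms of $z_0$ and $G$.

\smallskip
\noindent\textbf{(H)} \cite[Chapter III, Theorem 10.1]{LSU}. Let $w$ be a bounded weak solution of
\[
w_t=\partial_i(a^{ij}\partial_jw+F^i)+b^i\partial_iw+f
\]
in a Euclidean cylinder, with $a^{ij}$ uniformly elliptic and all coefficients bounded. Then $w$ satisfies a H\"older estimate away from the parabolic boundary, with exponent and constant depending only on these bounds and the geometry. The estimate extends up to any part of the base, or of a smooth lateral boundary, on which a H\"older norm of $w$ is bounded.

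\smallskip
\noindent\emph{Short time existence.} Let $v_0$ be the initial datum and $\tau\leq1$. Let $X$ be the closed convex set of functions $z$ on $Q_\tau$ with $z(\cdot,0)=v_0$ and $|z-v_0|_{1+\alpha}\leq1$. For $z\in X$, let $v=\Phi z$ solve
\[
v_t=e^{-2z}(\Delta v-K)-1,\qquad v(\cdot,0)=v_0,
\]
with $\partial_nv=\psi e^z-k$, respectively $v=\phi$, on $S_\tau$. The data are compatible, so (S) gives $|\Phi z|_{2+\alpha}\leq C$ independently of $z$ and $\tau$. This bound and the uniqueness in (S) show that $\Phi$ is compact and continuous in the norm $|\cdot|_{1+\alpha}$. As $\Phi z-v_0$ vanishes at $t=0$, the bound also gives $|\Phi z-v_0|_{1+\alpha}\leq C\tau^{(1-\alpha)/2}$. So $\Phi(X)\subset X$ for small $\tau$, and Schauder's fixed point theorem gives a solution. By uniqueness it extends to a maximal one.

\smallskip
\noindent\emph{Continuation.} Suppose that $T_*<\infty$ and that $u$ is bounded. The constants below do not depend on $T\in[T_*/2,T_*)$. The function $w=e^{2u}$ is bounded above and away from $0$, and
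\begin{equation}\label{div}
w_t=\operatorname{div}(w^{-1}\nabla w)-2K-2w.
\end{equation}
We claim that $|u|_\beta\leq C$ for some $\beta\in(0,\alpha]$. For the Dirichlet condition this follows directly from (H). For \eqref{robin}, use coordinates $(x,r)$ near $\dM$, where $r$ is the distance to $\dM$ and $\partial_x\perp\partial_r$. The function $G(x,t)=2(\psi e^u-k)|_{r=0}$ is bounded and independent of $r$. Thus the term $\partial_r(w^{-1}w_r)$ in \eqref{div} equals $\partial_r(w^{-1}w_r+G)$, and $w^{-1}w_r+G=0$ at $r=0$. The even extension of $w$ in $r$ is therefore a weak solution of an equation as in (H), with $F^r=G\operatorname{sgn}r$. The claim follows.

Now (S), with $a=e^{-2u}$ and $\gamma=\beta$, and interpolation give
\[
|u|_{2+\beta}\leq C(1+|u|_{1+\beta})\leq C'+\tfrac12|u|_{2+\beta}.
\]
So $|u|_{2+\beta}$, and with it $|u|_{1+\alpha}$, is bounded. Then (S) with $\gamma=\alpha$ bounds $|u|_{2+\alpha}$. Hence $u$ extends to $t=T_*$, where the compatibility conditions hold by continuity. Restarting at $T_*$ contradicts maximality. This proves (a).

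\smallskip
\noindent\emph{Interior estimates.} Let $D\subset M$ be compact. Apply (H) to \eqref{div}, and then the interior form of (S) to \eqref{flow}, on nested neighborhoods of $D$ and nested time intervals in $[t-1,t]$. This bounds $u(\cdot,t)$ in $C^{2+\beta}(D)$ for some $\beta>0$, uniformly in $t\geq1$. The Arzel\`a-Ascoli theorem gives (b).\qed

\end{document}
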